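# Isometric trees in subgraphs of the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leader and Long proved that every subgraph of the hypercube with average degree greater than $k-1$ contains a geodesic with $k$ edges. We show that the same hypothesis forces an isometric copy of *every* tree with $k$ edges. We determine the minimum number of such copies for every average degree, and the extremal graphs when the average degree is an integer at least $k-1$. The method extends to Hamming graphs and proves the rainbow Erdős–Sós conjecture of Crawford, King and Spiro asymptotically. It also gives the sharp counting version of the Erdős–Sós theorem.

## 1. Introduction

Throughout, $T$ is a tree with $k\ge1$ edges, and $G$ is a graph with $N\ge 1$ vertices and average degree $d$. We write $(x)_k=x(x-1)\cdots(x-k+1)$.

Let $G$ be a subgraph of the hypercube $Q_n$. An *isometric embedding* of $T$ in $G$ is a homomorphism $f:T\to G$ such that the Hamming distance between $f(x)$ and $f(y)$ equals the distance between $x$ and $y$ in $T$, for all $x,y$. Any two edges of $T$ lie on a common path, so this says exactly that the $k$ edges receive distinct directions. When $T$ is a path, its image is a *geodesic*.

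### Previous results

**Geodesics.** Strengthening a theorem of Feder and Subi [3], Leader and Long [8] proved that $G\subseteq Q_n$ contains a geodesic of length $k$ whenever $d>k-1$. They also showed that there are at least $k!N/2$ such geodesics when $d\ge k$. There has since been major progress on the colouring problems discussed in their paper [5, 13], but I know of no strengthening of these two theorems. For a general tree, greedy embedding in a subgraph of large minimum degree works when $d>2(k-1)$.

**Rainbow trees.** Let $\mathrm{ex}^*(Q_n,T)$ be the largest number of edges in a subgraph of $Q_n$ that has a proper edge-colouring with no rainbow copy of $T$. Crawford, King and Spiro [2] conjectured that this is the same for all $k$-edge trees, and so equals $(k-1)2^{n-1}$ for $n\ge k-1$. They proved this for the paths with three and four edges, and for trees with a vertex adjacent to more than $3k/4$ leaves. Their bound for general trees is $\mathrm{ex}^*(Q_n,T)<(2k-1)2^n$, about four times the conjectured value.

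**Trees in general graphs.** The Erdős–Sós conjecture states that $d>k-1$ forces a copy of $T$ in any graph. It was proved in 2026 by GPT-6 Astra [1]; see [4, 10, 12] for expositions and simplifications. In a subgraph of the cube, the copy it provides need not be isometric. Mubayi and Verstraëte [9] conjectured that there are at least $N(d)_k$ labelled copies of $T$ when $d$ is large in terms of $k$. Wilson [11] proved this, and conjectured the extension to all $d\ge k-1$.

### New results

Let $F_k:[0,\infty)\to\mathbb R$ equal $(a)_k$ at each integer $a\ge0$ and be linear between consecutive integers. Then $F_k(d)>0$ exactly when $d>k-1$. By convexity, $F_k(d)\ge(d)_k$ for $d\ge k-1$.

**Theorem 1.** *Let $G$ be a subgraph of $Q_n$.*

*(a) If $d>k-1$, then every tree $T$ with $k$ edges has an isometric embedding in $G$.*

*(b) The number of isometric embeddings of $T$ in $G$ is at least $NF_k(d)$. For every $0\le m\le n2^{n-1}$, some spanning subgraph of $Q_n$ with $m$ edges attains this bound for all trees simultaneously.*

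*(c) Suppose that $k\ge2$ and that $d\ge k-1$ is an integer. If $T$ is a star, the bound is attained exactly when $G$ is regular. Otherwise it is attained exactly when every component of $G$ is a $d$-dimensional subcube.*

The Leader–Long theorem is the case of (a) in which $T$ is a path. Parts (b) and (c) are new even for paths: for integer $d\ge k$, part (b) improves their count by the factor $\binom dk$.

A *rainbow map* of $T$ to an edge-coloured graph $G$ is a homomorphism, not necessarily injective, under which the edges of $T$ receive distinct colours. Let $R(T,G)$ be the number of rainbow maps.

**Theorem 2.** *If $G$ is edge-coloured so that each vertex meets at most $\Delta$ edges of each colour, then*
$$R(T,G)\ge N\Delta^kF_k(d/\Delta).$$

For example, colour the Hamming graph $K_q\square\cdots\square K_q$ by directions, so that $\Delta=q-1$ and rainbow maps are isometric. Then every subgraph with $d>(q-1)(k-1)$ contains an isometric copy of $T$. The product of $k-1$ factors shows that this is best possible.

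**Theorem 3.** *There is an absolute constant $K$ such that every properly edge-coloured subgraph of $Q_n$ with $d\ge k+Kk^{2/3}$ contains a rainbow copy of every tree with $k$ edges. Hence, for $n\ge k-1$,*
$$(k-1)2^{n-1}\le \mathrm{ex}^*(Q_n,T)<(k+Kk^{2/3})2^{n-1}.$$

The lower bound is the construction from [2], which takes all edges in $k-1$ directions. Thus the Crawford–King–Spiro conjecture holds asymptotically, uniformly over all trees. I do not prove its exact form for arbitrary proper colourings.

**Theorem 4.** *For every graph $G$, the number of injective homomorphisms $T\to G$ is at least $NF_k(d)$. In particular, it is at least $N(d)_k$ whenever $d\ge k-1$.*

Disjoint unions of copies of $K_{a+1}$ and $K_{a+2}$ attain the bound $NF_k(d)$.

**Method.** Averaging over orderings of the directions comes from Leader and Long [8]. Bounding a set of permutations by injectively rearranging blocks comes from the proof of the Erdős–Sós conjecture [1]. The new step is to encode every embedding as a run of a greedy algorithm that skips a prescribed number of options at each step. Failed runs are then bounded by re-rooting the tree at the vertex where they fail.

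## 2. The counting argument

In this section $G$ is properly edge-coloured from a set $C$ of $r$ colours, not all of which need be used. Let $A(v)$ be the set of colours at $v$. A *word* is a possibly empty sequence of distinct colours, and a *permutation* is a word containing all of $C$.

A *growth order* of $T$ is an ordering $x_0,\dots,x_k$ of its vertices in which each $x_i$ with $i\ge1$ has exactly one earlier neighbour, denoted $p_i$. Fix a growth order, and let $T_j$ be the subtree on $x_0,\dots,x_j$. Fix also a vector $g=(g_2,\dots,g_k)$ of positive integers, with sum $|g|$. When $k=1$, this is the empty vector.

For a rainbow map $f$ of $T_j$, let $c_i$ be the colour of $f(p_i)f(x_i)$. For $1\le j\le k$, let $\Omega_j=\Omega_j(g)$ be the set of pairs $(f,\pi)$ in which $f$ is a rainbow map of $T_j$ and $\pi$ is a permutation of the form
$$\pi=X\,c_1\,Y_2\,c_2\cdots Y_j\,c_j\,Z, \tag{1}$$
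where each word $Y_i$ contains exactly $g_i-1$ letters of $A(f(p_i))$. There is no further condition on the words $X$ and $Z$.

An element of $\Omega_1$ is an oriented edge together with an arbitrary permutation, so
$$|\Omega_1|=dN\,r!.$$

To extend $(f,\pi)\in\Omega_j$ to an element of $\Omega_{j+1}$ with the same $\pi$, we must take $c_{j+1}$ to be the $g_{j+1}$-th letter of $Z$ that lies in $A(f(p_{j+1}))$. If this letter exists, it gives exactly one extension, because the colouring is proper. In particular, restriction $\Omega_{j+1}\to\Omega_j$ is injective.

For $1\le j<k$ and $h\ge1$, let $S_{j,h}$ consist of the elements of $\Omega_j$ for which $Z$ contains exactly $h-1$ letters of $A(f(p_{j+1}))$. We have shown that
$$|\Omega_k(g)|=dN\,r!-\sum_{j=1}^{k-1}\sum_{h=1}^{g_{j+1}}|S_{j,h}|. \tag{2}$$

**Lemma 5.** *We have $|S_{j,h}|\le N\,r!$. If equality holds, then $G$ has minimum degree at least $g_2+\dots+g_j+h$.*

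*Proof.* Put $x=p_{j+1}$. Say that $Y_i$ has *owner* $p_i$ and *weight* $g_i$, and that $Z$ has owner $x$ and weight $h$. In an element of $S_{j,h}$, a word with owner $y$ and weight $w$ therefore contains exactly $w-1$ letters of $A(f(y))$.

Each vertex $y$ of $T_j$ owns exactly $\deg_{T_j}(y)-1$ of the words $Y_2,\dots,Y_j$, and $x$ also owns $Z$. So when $T_j$ is rooted at $x$, every vertex owns as many words as it has children.

Fix a growth order $x'_0=x,x'_1,\dots,x'_j$ of $T_j$, with earlier neighbours $p'_i$. We can list $Y_2,\dots,Y_j,Z$ as $Y'_1,\dots,Y'_j$ so that $p'_i$ owns $Y'_i$. Fix one such re-indexing, the same for all elements of $S_{j,h}$. Let $g'_i$ be the weight of $Y'_i$, and let $c'_i$ be the colour of $f(p'_i)f(x'_i)$. Send $(f,\pi)$ to $(f(x),\pi')$, where $\pi'$ is the permutation
$$\pi'=Y'_1\,c'_1\,Y'_2\,c'_2\cdots Y'_j\,c'_j\,X. \tag{3}$$

This map is injective. Suppose that we have recovered $f(x'_0),\dots,f(x'_{i-1})$ and the part of $\pi'$ before $Y'_i$. Then $c'_i$ is the $g'_i$-th letter of the rest of $\pi'$ that lies in $A(f(p'_i))$. This determines $Y'_i$ and $f(x'_i)$. After $j$ steps, what remains is $X$, so we have recovered $(f,\pi)$. There are $N\,r!$ pairs consisting of a vertex and a permutation, which proves the bound.

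If equality holds, the map is onto. Given a vertex $v$, choose a permutation $\pi'$ in which the letters of $A(v)$ come last, and consider the preimage of $(v,\pi')$. In (3), the word $Y'_1c'_1$ contains $g'_1$ letters of $A(v)$. Since $c'_1\in A(v)$, all later letters lie in $A(v)$ too. Each $Y'_ic'_i$ has length at least $g'_i$, so
$$\deg v\ge g'_1+\dots+g'_j=g_2+\dots+g_j+h. \qquad\square$$

By (2) and Lemma 5, writing $t_+=\max(t,0)$,
$$|\Omega_k(g)|\ge (d-|g|)_+\,N\,r!. \tag{4}$$

We also have
$$F_k(d)=k!\sum_g(d-|g|)_+, \tag{5}$$
where $g$ ranges over all vectors of $k-1$ positive integers. Indeed, for integer $d$ the sum counts the $k$-tuples of positive integers with total at most $d$, of which there are $\binom dk$. Both sides are linear between consecutive integers. Formula (5) also shows that $F_k$ is convex.

**Proposition 6.** *If $G$ is properly edge-coloured, then $R(T,G)\ge NF_k(d)$. If equality holds, $k\ge2$, and $d\ge k-1$ is an integer, then $G$ is regular.*

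*Proof.* For each rainbow map $f$ of $T$, there are $r!/k!$ permutations $\pi$ in which $c_1,\dots,c_k$ appear in this order. Each such pair $(f,\pi)$ lies in $\Omega_k(g)$ for exactly one $g$. By (4) and (5),
$$R(T,G)=\frac{k!}{r!}\sum_g|\Omega_k(g)|\ge NF_k(d).$$

For the second statement, choose $g$ with $|g|=d$. Equality must hold in (4), so $\Omega_k(g)$ is empty. Hence every set $S_{j,h}$ in (2) has size $N\,r!$. Lemma 5 with $j=k-1$ and $h=g_k$ shows that $G$ has minimum degree at least $d$. So $G$ is regular. $\square$

## 3. Proofs of Theorems 1, 2 and 4

**Proof of Theorem 1.** Colour each edge by its direction. This colouring is proper, and its rainbow maps are the isometric embeddings. Proposition 6 gives the bound in (b), and hence (a).

For sharpness, write $m=a2^{n-1}+t$ with $0\le a<n$ and $0\le t\le2^{n-1}$. Take all edges in directions $1,\dots,a$ and any $t$ edges in direction $a+1$. Then $N=2^n$ and $d=a+2t/N$. Exactly $N(a)_k$ isometric embeddings avoid direction $a+1$, and exactly $2tk(a)_{k-1}$ use it. Since $(a+1)_k-(a)_k=k(a)_{k-1}$, the total is $NF_k(d)$.

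The graphs described in (c) have exactly $N(d)_k$ isometric embeddings of $T$. Conversely, equality forces $G$ to be regular by Proposition 6, which settles the case of a star. For other trees we finish with a greedy argument, as Riordan and Scott [10] do in the uncoloured setting.

Since $T$ is not a star, it contains a path $wxyz$ with $w$ a leaf. Choose a growth order that begins with $x,y,z$ and ends with $w$. Every rainbow map of $T_j$ has at least $d-j$ extensions to $T_{j+1}$. So $T-w$ has at least $N(d)_{k-1}$ rainbow maps, each with at least $d-k+1\ge0$ extensions to $T$.

Suppose that $A(u)\ne A(v)$ for some edge $uv$, and choose $c\in A(v)\setminus A(u)$. Map $x$ to $u$, map $y$ to $v$, and give $yz$ the colour $c$. This extends to a rainbow map of $T-w$, since $d\ge k-1$. That map uses at most $k-2$ colours of $A(u)$, so it has at least $d-k+2$ extensions to $T$. Hence $R(T,G)>N(d)_k$, a contradiction.

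Thus $A(v)$ is constant on each component, and each component is a $d$-dimensional subcube. $\square$

**Proof of Theorem 2.** Let $G'$ be the bipartite double cover of $G$, with the inherited colouring. It has $2N$ vertices and average degree $d$, and $R(T,G')=2R(T,G)$.

Each colour class of $G'$ is bipartite with maximum degree at most $\Delta$. By König's edge-colouring theorem, it splits into $\Delta$ possibly empty matchings. Keep one of these uniformly at random, independently for each colour.

The resulting spanning subgraph $H$ is properly coloured, and its expected average degree is $d/\Delta$. Each rainbow map to $G'$ survives with probability $\Delta^{-k}$. By Proposition 6 and the convexity of $F_k$,
$$2\Delta^{-k}R(T,G)=\mathbb E\,R(T,H)\ge2NF_k(d/\Delta). \qquad\square$$

**Proof of Theorem 4.** We repeat Section 2 with vertices as letters. Now $\Omega_j(g)$ consists of the pairs $(f,\pi)$ in which $f:T_j\to G$ is an injective homomorphism and
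$$\pi=f(x_0)\,X\,f(x_1)\,Y_2\,f(x_2)\cdots Y_j\,f(x_j)\,Z$$
is a permutation of $V(G)$, with $Y_i$ containing exactly $g_i-1$ neighbours of $f(p_i)$. Then $|\Omega_1|=dN\,(N-1)!=d\,N!$.

An element of $\Omega_j$ has exactly one extension to $\Omega_{j+1}$, unless $Z$ contains exactly $h-1$ neighbours of $f(p_{j+1})$ for some $1\le h\le g_{j+1}$. For fixed $j$ and $h$, re-index the words as in Lemma 5, and send each such element to the permutation
$$f(x'_0)\,Y'_1\,f(x'_1)\cdots Y'_j\,f(x'_j)\,X.$$
This map is injective: $f(x'_0)$ is the first letter, and $f(x'_i)$ is the $g'_i$-th neighbour of $f(p'_i)$ that appears after $f(x'_{i-1})$. So there are at most $N!$ such elements, and $|\Omega_k(g)|\ge(d-|g|)_+N!$.

As $g$ varies, each injective homomorphism of $T$ occurs with exactly $(N-1)!/k!$ permutations. Summing over $g$ and using (5) gives the result. $\square$

## 4. Arbitrary proper colourings of the cube

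For a general proper colouring, a rainbow map can send two vertices to the same point. We first find a rainbow map that is injective on almost all of $T$. We then embed the rest using reserved colours and directions.

In this section $\varepsilon=k^{-1/3}$, all implied constants are absolute, and "large" means larger than an absolute constant. We use two standard facts.

- If $d\ge k$, then repeatedly deleting vertices of degree less than $k/2$ leaves a graph with minimum degree at least $k/2$ and average degree at least $d$.
- A binomial or hypergeometric variable with mean $\lambda$ is less than $\lambda/2$ with probability at most $e^{-\lambda/8}$ [6, Theorems 2.1 and 2.10].

**Lemma 7.** *There is an absolute constant $K_1$ such that the following holds for large $k$. If $G\subseteq Q_n$ is properly edge-coloured and $d\ge(1+K_1\varepsilon)k$, then $G$ contains a rainbow copy of a subtree of $T$ with at least $k-k^{1/3}$ edges.*

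*Proof.* We may assume that $G$ has minimum degree at least $k/2$. By adding unused colours, we may also assume that $r\ge k$.

Take $g=(1,\dots,1)$ and $\Omega=\Omega_k(g)$ as in Section 2. For $E\subseteq\Omega$, put $\mu(E)=|E|/(dN\,r!)$. By (4), for large $k$,
$$\mu(\Omega)\ge1-k/d\ge K_1\varepsilon/2. \tag{6}$$

An element of $\Omega$ is specified by a rainbow map $f$, the words $X$ and $Z$, and, for each vertex $y$, a list of $\deg_T(y)-1$ words avoiding $A(f(y))$. The only other requirement is that these words partition the colours not used by $f$. This description does not involve the growth order. So, *to estimate the measure of an event depending only on $f,X,Z$, we may use any growth order.*

For any growth order, restriction injects $\Omega$ into $\Omega_1$. We can therefore bound $\mu$ by probabilities in the uniform space $\Omega_1$. This space consists of a uniformly random oriented edge $v_0v_1$ and an independent uniformly random permutation $\pi$.

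**Step 1: many colours remain at every vertex.** Put $M=\varepsilon k/4$. Let $\Omega^*$ consist of the elements of $\Omega$ in which $Z$ contains at least $M$ letters of $A(f(y))$ for every $y\in V(T)$.

Let $s=\lceil\varepsilon r\rceil$. Exchanging $X$ and $Z$ is a bijection of $\Omega$, and in $\Omega_1$ the length of $X$ is uniform on $\{0,\dots,r-1\}$. Hence
$$\mu(|Z|<s)=\mu(|X|<s)\le s/r\le2\varepsilon.$$

Now fix $y$ and use a growth order with $x_0=y$. In $\Omega_1$, given $v_0$, the number of letters of $A(v_0)$ among the last $s$ letters of $\pi$ is hypergeometric with mean at least $2M$. So the elements of $\Omega$ with $|Z|\ge s$ that fail the condition at $y$ have measure at most $e^{-M/4}$. For large $k$, this gives
$$\mu(\Omega\setminus\Omega^*)\le2\varepsilon+(k+1)e^{-M/4}\le3\varepsilon. \tag{7}$$

**Step 2: collisions are rare.** For distinct $x,y\in V(T)$ at distance $\ell$, let $\kappa(x,y)$ be the measure of the set of elements of $\Omega^*$ with $f(x)=f(y)$. This is zero if $\ell$ is odd or $\ell=2$. We claim that
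$$\kappa(x,y)=\begin{cases}O(k^{-2})&\text{if }\ell\in\{4,6,8\},\\ O(k^{-3})&\text{if }\ell\ge10.\end{cases} \tag{8}$$

Use a growth order beginning with the path $x=x_0,x_1,\dots,x_\ell=y$. On $\Omega_1$, define a walk $v_0,v_1,\dots$ as follows. Let $c_1$ be the colour of $v_0v_1$. For $i\ge1$, stop if fewer than $M$ letters of $A(v_i)$ follow $c_i$ in $\pi$. Otherwise let $c_{i+1}$ be the first such letter, and follow the edge of that colour to $v_{i+1}$.

For the restriction of an element of $\Omega^*$, the walk makes at least $\ell$ steps, and $v_i=f(x_i)$ for $i\le\ell$. So $\kappa(x,y)$ is at most the probability that $v_\ell$ exists and equals $v_0$.

*The case $\ell\ge6$.* Condition on $v_0v_1$ and on the initial segment of $\pi$ ending at $c_i$. The remaining letters are in uniformly random order, so any specified next step has probability at most $1/M$.

Call a step *returning* if it starts at Hamming distance at most $10$ from $v_0$ and decreases that distance. The first step is not returning. Each later step is returning with conditional probability at most $10/M$.

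Let $b=\min(\ell/2,5)$. If $v_\ell=v_0$, then each of the last $2b$ steps starts within distance $10$ of $v_0$, and at least $b$ of them decrease the distance. Therefore
$$\kappa(x,y)\le\binom{2b}{b}(10/M)^b=O(k^{-2b/3}).$$
This proves (8) for $\ell\ge6$.

*The case $\ell=4$.* Fix $v_0v_1$. A closed rainbow walk $v_0v_1v_2v_3v_0$ is a $4$-cycle of the cube, so it is determined by $v_2$. There are thus at most $\deg v_1$ such walks. Fix one, with colours $c_1,\dots,c_4$.

Generate $\pi$ by giving the colours independent uniform times in $[0,1]$. For our walk to follow this cycle, the times of $c_1,\dots,c_4$ must increase, say with gaps of lengths $t_1,t_2,t_3$. Also, no colour of $A(v_i)$ may fall in the $i$-th gap. Given these four times, the second condition has probability
$$\prod_{c\notin\{c_1,\dots,c_4\}}\Bigl(1-\sum_{i\in\{1,2,3\}:\,c\in A(v_i)}t_i\Bigr)\le\exp\Bigl(-\sum_{i=1}^3t_i(\deg v_i-4)\Bigr).$$
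Integrating over the time of $c_1$ and over $t_1,t_2,t_3>0$ gives at most $\prod_{i=1}^3(\deg v_i-4)^{-1}$. The sum over all the cycles is therefore at most
$$\frac{\deg v_1}{\deg v_1-4}\,(k/2-4)^{-2}=O(k^{-2}).$$
This completes the proof of (8).

**Step 3: pruning.** Root $T$ anywhere, and let $\sigma(x)$ be the number of descendants of $x$, including $x$ itself. For an element of $\Omega^*$, put
$$D=\sum_{\{x,y\}:\ x\ne y,\ f(x)=f(y)}\min(\sigma(x),\sigma(y)).$$
For each pair in this sum, delete a member with minimum $\sigma$, together with its descendants. The root is never deleted. What remains is a subtree with at least $k-D$ edges on which $f$ is injective.

The sum of $\sigma$ over any level of $T$ is at most $k+1$. The vertices within distance $8$ of a given vertex lie on at most $17$ levels. By (8),
$$\int_{\Omega^*}D\,d\mu\le17(k+1)^2\,O(k^{-2})+(k+1)^3\,O(k^{-3})\le K_2,$$
where $K_2$ is an absolute constant independent of $K_1$. By Markov's inequality, the elements of $\Omega^*$ with $D>k^{1/3}$ have measure at most $K_2\varepsilon$.

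Choose $K_1>2(K_2+3)$. By (6) and (7), some element of $\Omega^*$ has $D\le k^{1/3}$. $\square$

**Lemma 8.** *Let $k$ be large, and let $G\subseteq Q_n$ be properly edge-coloured with $d\ge k$. Then $G$ has subgraphs $G_0,G_1$ on the same nonempty vertex set, sharing no colour and no direction, such that $G_0$ has average degree at least $(1-11\varepsilon)d$ and $G_1$ has minimum degree at least $2k^{1/3}$.*

*Proof.* We may assume that $G$ has minimum degree at least $k/2$. Select each colour and each direction with probability $\rho=5\varepsilon$, all choices being independent. Let $H_1$ consist of the edges whose colour and direction are both selected. Let $H_0$ consist of the edges for which neither is selected. Write $\operatorname{vol}(B)=\sum_{v\in B}\deg_Gv$.

The edges at a vertex have distinct colours and distinct directions, so $\deg_{H_1}v$ is binomial with mean $\rho^2\deg_Gv$. Let $B_0$ be the set of vertices at which it is less than half its mean. Then
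$$\mathbb E\operatorname{vol}(B_0)\le e^{-\rho^2k/16}dN.$$

Start with $B=B_0$. While some $v\notin B$ sends at least two thirds of its $H_1$-edges into $B$, add $v$ to $B$. This decreases the number of $H_1$-edges leaving $B$ by at least $\frac13\deg_{H_1}v\ge\frac16\rho^2\deg_Gv$. Initially that number is at most $\operatorname{vol}(B_0)$. So the final set satisfies
$$\operatorname{vol}(B)\le(1+6/\rho^2)\operatorname{vol}(B_0).$$
Since $\rho^2k=25k^{1/3}$, we get $\mathbb E\operatorname{vol}(B)\le\varepsilon dN/2$ for large $k$.

Let $G_i=H_i-B$. Every vertex of $G_1$ has degree at least $\rho^2k/12\ge2k^{1/3}$. Also
$$\mathbb E\,[2e(G_0)]\ge(1-\rho)^2dN-2\,\mathbb E\operatorname{vol}(B)\ge(1-11\varepsilon)dN.$$
As $G_0$ has at most $N$ vertices, any outcome in which $e(G_0)$ is at least its expectation has the required properties. $\square$

**Proof of Theorem 3.** First let $k$ be large, and suppose that $d\ge(1+(K_1+12)\varepsilon)k$. Take $G_0,G_1$ from Lemma 8. Then $G_0$ has average degree at least $(1+K_1\varepsilon)k$. By Lemma 7, it contains a rainbow copy of a subtree $T'$ missing at most $k^{1/3}$ edges of $T$.

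Add the missing edges one at a time, growing outwards from $T'$. Each time, use an edge of $G_1$ whose colour and direction differ from those of all previously added edges. Fewer than $2k^{1/3}$ edges at the current vertex are excluded, so this is always possible. The result is a rainbow map of $T$.

This map is injective. Distinct vertices of $T'$ have distinct images. For any other two vertices, the path between them contains an added edge. The direction of that edge is used nowhere else, so their images differ in that coordinate.

For the finitely many remaining values of $k$, increase $K$ so that $k+Kk^{2/3}\ge4k$. Then $G$ has a subgraph of minimum degree at least $2k$, in which the same greedy procedure embeds all of $T$. $\square$
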